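\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\FLD}{\mathrm{FLD}}
\newcommand{\FLC}{\mathrm{FLC}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dR}{C^*_{\mathrm{dR}}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\title{Integral and prismatic formality of little disks}
\author{Claude}
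\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the operad of unitarily framed little $2d$-disks is canonically formal over $\Z$ in logarithmic de Rham cohomology, for every $d\ge1$. For $d=1$ this removes the torsion from a theorem of Vaintrob, and we show that exactly one rational formality equivalence for little disks is integral. We also construct prismatic cochains for these operads, and prove that the framed ones are formal exactly over the crystalline prisms.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\LD_d$ be the operad of little disks in $\C^d$, and let $\FLD_d=\LD_d\rtimes U(d)$. Vaintrob \cite{V} modelled $\FLD_1$ by an operad $\FLC$ of log schemes. From it he obtained canonical formality equivalences over $\C$ for $\LD_1$ and $\FLD_1$, compatible with the map between them and with comultiplication. In de Rham cohomology his splitting is defined over $\Q$, and over $\Z$ up to torsion. He asked whether it is an equivalence over $\Z$, whether it gives the integral cohomology cooperad, and whether $\FLC$ has a prismatic cohomology interpolating between the de Rham and \'etale theories.

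In this paper we prove the formality theorem over $\Z$ and for all $d$, and we answer the three questions affirmatively. We also determine the prisms over which formality persists.

\subsection{Relation to previous work}

The logarithmic proof of formality goes back to a letter of Beilinson. Dupont, Panzer and Pym \cite{DPP} carried it out directly for $\LD_1$. They note in their Remark 8.24 that the lattice spanned by the forms $\dlog$ matches integral Betti cohomology. Lindstr\"om \cite{L} built log models for the unframed and $S^1$-framed operads in even dimensions. He points out that the framed models are not pure for $d>1$, so that the arguments of \cite{V,CH} do not apply. Boavida de Brito, Horel and Kosanovi\'c \cite{BHK} built a log model for configuration categories. Our log schemes are variants of these, and rest on the compactifications of \cite{DCP,CGK}.

In characteristic zero, formality with higher-dimensional framings is known by other methods. Khoroshkin and Willwacher \cite{KW} proved it for $SO(2d)$ over $\R$ using graph complexes. See \cite{DHSS} for $S^1$-framings and \cite{BCH} for rational equivariant formality. Our small equivariant model is an integral counterpart of the one in \cite{KW}. With singular cochains, formality fails over $\F_p$ in arity $p$ \cite{BH}, and hence over $\Z$. So the choice of the de Rham lattice is essential.

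Our splitting uses Deligne's d\'ecalage \cite{D} and yields an integral form of Morgan's model \cite{Mo}. It relies on the familiar fact that the Hodge filtration splits the weight filtration in the mixed Tate case. Log prismatic cohomology is due to Koshikawa \cite{Ko}. To treat schemes such as the log point, we work relative to a toric stack, following an idea of Olsson (see the appendix of \cite{P}).

\subsection{Idea of proof and structure of paper}

For $d>1$ global forms no longer compute the cohomology. We use instead the Hodge filtration together with the filtration by order of pole. When all strata have diagonal Hodge cohomology, these two filtrations give a strictly commutative model for the de Rham cochains, and no division is needed.

Section 2 sets up the log schemes. Section 3 applies the splitting $GL_d$-equivariantly and finds a small model. Section 4 passes to the framed operad by a Koszul resolution. Section 5 treats $\FLC$, uniqueness and prismatic formality. The Appendix proves the prismatic comparison theorems.

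\subsection{The main theorems}

Let $\mathrm{Tree}$ be the Moerdijk--Weiss category of rooted trees. An operad $O$ in spaces is encoded by its nerve, the contravariant functor $O(T)=\prod_v O(\mathrm{in}(v))$ on $\mathrm{Tree}$ \cite{CM}. Its cochains then form a functor from $\mathrm{Tree}$ to $E_\infty$-algebras; we call such a functor a \emph{dendroidal algebra}. A \emph{formality equivalence} is an equivalence of a dendroidal algebra with its cohomology which induces the identity on cohomology. Dually, it is a formality equivalence of chain operads compatible with comultiplication. Operations of arity zero are included.

\begin{thm}[Integral formality]\label{main}
For every $d\ge1$, the logarithmic de Rham complexes of Sections 3 and 4 define a map $\dR(\FLD_d)\to\dR(\LD_d)$ of dendroidal algebras over $\Z$ with the following properties.
\begin{enumerate}
\item After tensoring with $\C$, it is canonically equivalent to the map of singular cochains $C^*(\FLD_d;\C)\to C^*(\LD_d;\C)$.
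\item Over $\Z$, it is canonically equivalent to $H^*(\FLD_d;\Z)\to H^*(\LD_d;\Z)$.
\end{enumerate}
Moreover, for Vaintrob's operad the map $H^0(\FLC,\Omega^*)\to\dR(\FLC)$ is a quasiisomorphism over $\Z$, and its source is isomorphic to the cooperad $H^*(\FLD_1;\Z)$.
\end{thm}

Over $\Q$, the formality equivalences of $\dR(\LD_1)$ form, up to homotopy, a torsor under the infinite group $\mathrm{GRT}_1(\Q)$. Integrality selects one of them.

\begin{thm}[Uniqueness]\label{unique}
Let $R\subset\Q$ be a subring in which infinitely many primes are not invertible, such as $\Z[1/n]$. Every formality equivalence of $\dR(\LD_1)\otimes R$ is homotopic over $\Q$ to the canonical one.
\end{thm}

\begin{thm}[Prismatic formality]\label{prism}
For each bounded prism $(A,I)$ there is a functor $\X\mapsto\Delta(\X/A)$ from normal-crossings log schemes over $\Z$ to $E_\infty$-algebras over $A$. For $A=\Ainf$ and $\X$ proper, it specializes to the de Rham cochains of $\X$ and to the singular cochains of its Kato--Nakayama space. Furthermore:
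\begin{enumerate}
\item For each $d\ge1$, the resulting dendroidal algebra $\Delta(\FLD_d/A)$ is formal if and only if $I=(p)$.
\item The same criterion holds for $\Delta(\FLC/A)$ and $\Delta(\LD_1/A)$, even when they are regarded only as cooperads of complexes.
\end{enumerate}
\end{thm}

We do not obtain an integral statement for the larger group $SO(2d)$ when $d\ge2$, since it does not act on our schemes. We also do not treat odd dimensions, where the framed operads are not formal even over $\R$ \cite{KW}.

\section{Logarithmic geometry and little disks in even dimensions}

\subsection{Normal-crossings log schemes}

Let $X$ be a smooth separated scheme of finite type over $\Z$, with line bundles and sections $(L_i,t_i)$ for $1\le i\le s$. Assume that $t_1,\dots,t_r$ cut out the components $D_i$ of a simple normal-crossings divisor relative to $\Z$, and that $t_i=0$ for $i>r$. Assume also that $X,D_1,\dots,D_r$ have geometrically connected generic fibres. These data define a log scheme $\X=(X,\M)$. Let $\NC$ be the full subcategory of log schemes of this form. We put $D_i=X$ for $i>r$ and $D_J=\bigcap_{i\in J}D_i$.

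Let $\tilde X\to X$ be the torsor under $\T=\mathbb G_m^s$ which trivializes all the $L_i$. The sections give a smooth equivariant map $t:\tilde X\to Z=\mathbb A^r$. This presentation is functorial, because $\mathbb N^s=\Gamma(X,\M/\oo^\times)$ and $\tilde X$ classifies the lifts $\mathbb N^s\to\M$. Thus a morphism $\X\to\X'$ is a map $\tilde X\to\tilde X'$, equivariant for a homomorphism $\T\to\T'$ with nonnegative exponents, which pulls each $t'_i$ back to the corresponding monomial in the $t_j$. The log de Rham complex and the Kato--Nakayama space are
\begin{equation}\label{pres}
\Omega^\bullet_\X=(\Omega^\bullet_{\tilde X/Z})^\T,\qquad
\X^{top}=\{x\in\tilde X(\C):t(x)\in\R_{\ge0}^r\}/\T(\R_{>0}).
\end{equation}
The space $\X^{top}$ depends only on $X$ and the map $\oo^\times\to\M^{gp}$.

\subsection{The log spaces of configurations}

Put $V=\mathbb A^d$ and $G=GL_d$, and write $V_S=V^S/V$ for a finite set $S$. Fix a finite set $N$ with $|N|\ge2$. The letters $S,U$ will denote subsets of $N$ with at least two elements. Two subsets \emph{cross} if they meet and neither contains the other.

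Let $\tilde X_N$ be the scheme of tuples $(v_S,t_S)_S$, with $v_S\in V_S\setminus0$ and $t_S\in\mathbb A^1$, such that $t_N=0$ and
\begin{equation}\label{screen}
v_{S'}|_S=\Big(\prod_{U\supseteq S,\ U\not\supseteq S'}t_U\Big)v_S\qquad(S\subset S').
\end{equation}
The torus with coordinates $\lambda_U$ acts freely, multiplying $t_U$ by $\lambda_U$ and $v_S$ by $\prod_{U\supseteq S}\lambda_U^{-1}$. Let $X_N$ be the quotient. Each $t_U$ descends to a section of a line bundle $L_U$, with zero scheme $D_U$. Each $v_S$ embeds $\ell_S=\bigotimes_{U\supseteq S}L_U$ as a subbundle of $V_S\otimes\oo$. The pairs $(L_U,t_U)$ define a log scheme $\X_N$ with an action of $G$. Over a field, $X_N$ is the variety $T_{d,|N|}$ of \cite{CGK}. We check that its standard properties hold over $\Z$.

\begin{lm}\label{geom}
\begin{enumerate}
\item The scheme $X_N$ is smooth and projective over $\Z$, and $\X_N$ lies in $\NC$. Crossing sets give disjoint divisors, and $D_S\cong X_{N/S}\times X_S$ for $S\ne N$.
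\item For every stratum $D_J$ we have $H^b(D_J,\Omega^a)=0$ unless $a=b$. Both $\bigoplus_aH^a(D_J,\Omega^a)$ and $H^*(D_J(\C);\Z)$ are torsion free and are generated as rings by the classes $x_U=c_1(L_U)$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\B$ be an upward closed family of subsets containing $N$. Define $X_\B$ in the same way, using only the members of $\B$. Thus $X_{\{N\}}$ is the projective space of lines in $V_N$.

Suppose that $U,U'$ cross and that $t_U=t_{U'}=0$ at some point. Then $v_{U\cup U'}$ restricts to zero on $U$ and on $U'$, so it is zero, which is excluded. Hence the family $\N=\{U:t_U=0\}$ at any point has no crossings. Near that point, use the torus to set $t_U=1$ for $U\notin\N$. Let $\bar S$ be the smallest member of $\N$ containing $S$, and let $U^+$ be the parent of $U$ in $\N$. Then \eqref{screen} reduces to
\[v_S=v_{\bar S}|_S,\qquad v_{U^+}|_U=t_Uv_U\quad(U\in\N,\ U\ne N).\]
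Restriction from $V_U$ to the product of the $V_{U'}$ over the children $U'$ of $U$ is a split surjection. So the solutions form an open subset of an affine space, with the $t_U$ for $U\in\N\setminus\{N\}$ among the coordinates. This proves smoothness and normal crossings.

Now adjoin to $\B$ a maximal set $S\notin\B$. In the chart above the new equations are equivalent to $w=t_Sv_S$, where $w=v_{\bar S}|_S$. At a zero of $w$ no member $U$ of $\N$ crosses $S$, since otherwise $v_{U\cup S}=0$. So $S$ is disjoint from the children of $\bar S$, and the components of $w$ can be taken among the coordinates. Therefore $X_{\B\cup\{S\}}$ is the blow-up of $X_\B$ along the smooth centre $w=0$, with exceptional class $x_S$.

On the centre, set $t_U=1$ for the $U$ crossing $S$. Each $v_U$ then descends to $V_{U/S}$, and the equations become those of $X_{\B'}$. Here $\B'$ is the family of subsets $U/S$ of $N/S$, for $U\in\B$ not crossing $S$. The same substitution on $D_S\subset X_N$ separates the equations into those for $N/S$ and those for $S$. This proves (1).

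The projective bundle and blow-up formulas hold for singular cohomology, and for Hodge cohomology over a perfect field \cite{CR}. Induct on $|N|$ and $|\B|$. The cohomology of each centre is generated by the $x_U$, so restriction to it is surjective. The cohomology of the blow-up is then generated by that of $X_\B$ together with $x_S$. This proves (2) for singular cohomology and over each $\F_p$, first for $X_N$ and then for the strata, which are products. A perfect complex over $\Z$ whose reductions modulo all primes lie in a single degree $a$ is a free module in degree $a$. Generation over $\Z$ follows by Nakayama's lemma.
\end{proof}

\subsection{Trees and forgetful maps}

For a tree $T$, order the edges away from the root. Let $N$ be the set of maximal edges, and let $N_e\subset N$ consist of those above or equal to the edge $e$. Define $\tilde X_T\subset\tilde X_N$ by setting $t_U=0$ if $U$ is some $N_e$, and $t_U=1$ if $U$ crosses some $N_e$. The remaining torus presents a log scheme $\X_T\in\NC$. It is a stratum of $X_N$ with the induced log structure. If $|N|=1$, we let $\X_T$ be a point.

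A map of trees $\alpha:T'\to T$ preserves order and incomparability of edges. Choose $s:N'\to N$ with $s(i)\in N_{\alpha(i)}$, and define $\X_T\to\X_{T'}$ by
\begin{equation}\label{forget}
v'_S=v_{s(S)},\qquad t'_S=\prod_{s^{-1}(U)=S}t_U,
\end{equation}
where $U$ runs over the sets crossing no $N_e$.

\begin{lm}\label{tree}
These maps make $T\mapsto\X_T$ a $G$-equivariant contravariant functor. The map $\X_T\to\prod_v\X_{\mathrm{in}(v)}$ is an isomorphism on underlying schemes, on $\M^{gp}$ and on de Rham complexes. The functor $T\mapsto\X_T^{top}$ is the nerve of the Fulton--MacPherson operad of $\C^d$.
\end{lm}

\begin{proof}
The formulas preserve \eqref{screen}. They land in $\tilde X_{T'}$ because $s^{-1}(N_{\alpha(e)})=N'_e$.

Put $\hat S=\bigcup_{i\in S}N_{\alpha(i)}$. A set which contains $s(S)$ and crosses no $N_e$ must contain $\hat S$. Hence $t'_S$ does not depend on $s$, and $v_{s(S)}=v_{\hat S}|_{s(S)}$. Since $t_{N_{\alpha(i)}}=0$, the vector $v_{\hat S}$ is constant on each $N_{\alpha(i)}$. So $v'_S$ does not depend on $s$ either. Functoriality follows by composing the choices.

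The map to $\prod_v\X_{\mathrm{in}(v)}$ is an isomorphism of schemes by Lemma \ref{geom}. For a proper subset $S\subset\mathrm{in}(v)$, formula \eqref{forget} gives $t'_S=t_{\hat S}$. For $S=\mathrm{in}(v)$ it gives $t'_S=\prod_{U\supseteq\hat S}t_U$. This substitution is unitriangular, so it is an isomorphism on $\M^{gp}$ and on log forms.

By \eqref{pres}, $\X_N^{top}$ is the compactification of the space of configurations in $\C^d$, modulo translations and positive scalings, which records the directions of all the $v_S$. This is the Fulton--MacPherson space (compare \cite{L}). The subspace $\X_T^{top}$ is its face indexed by $T$, and \eqref{forget} forgets points. These are the structure maps of the nerve.
\end{proof}

The Fulton--MacPherson operad is equivariantly equivalent to $\LD_d$ \cite{Sa}. We use it as our model for $\LD_d$, and we replace $U(d)$ by the equivalent group $G(\C)$.

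\section{De Rham cohomology and Hodge theory over the integers}

\subsection{Cochains and the Gysin algebra}

For a simplicial object of $\NC$, we define $\dR$ by totalizing the global sections of the Godement resolutions of the log de Rham complexes. This is the totalization of a cosimplicial commutative dg algebra. By \cite{BF} it is therefore an algebra over the Barratt--Eccles operad $\mathcal E$, an $E_\infty$-operad in cohomological degrees $\le0$. We write $\partial$ for the differential, and $[\X/G]$ for the simplicial log scheme $G^\bullet\times\X$.

Kato and Nakayama \cite[Theorem 0.2]{KN} give a natural equivalence
\begin{equation}\label{betti}
\dR(\X)\otimes\C\simeq C^*(\X^{top};\C).
\end{equation}
It comes from maps of sheaves of commutative dg algebras, so it respects the $E_\infty$-structures (see the appendix of \cite{V}). We set $\dR(\LD_d)(T)=\dR(\X_T)$.

The complex $K=\dR([\X/G])$ has two functorial multiplicative filtrations. The decreasing filtration $F^a$ is given by forms of degree at least $a$. The increasing filtration $P_k$ is given by forms with at most $k$ factors $\dlog$. Both are finite in each degree. Taking residues identifies $\gr^P_k\Omega_\X^\bullet$ with $\bigoplus_{|J|=k}\Omega^\bullet_{D_J}[-k]$. The first page of the spectral sequence of $P$ is thus the commutative dg algebra
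\[E([\X/G])=\bigoplus_J H^*_{\mathrm{dR}}([D_J/G])\,\eta_J,\qquad \partial\eta_i=c_1(L_i).\]
Here $\eta_i$ is the class of $\dlog t_i$, we put $\eta_J=\prod_{i\in J}\eta_i$, and the last formula fixes our sign convention for Chern classes. We call $E$ the \emph{Gysin algebra}. A class of degree $n$ in $\gr_k^P$ has \emph{weight} $(n+k)/2$. Everything in this section applies equally with $G$ replaced by the trivial group.

\subsection{The integral splitting}

\begin{prop}\label{split}
Suppose that $H^b([D_J/G],\Omega^a)=0$ for all $J$ and all $a\neq b$. Then there are quasiisomorphisms of $\mathcal E$-algebras over $\Z$,
\[K\longleftarrow K'\longrightarrow E([\X/G]),\]
natural for maps of simplicial log schemes. Moreover $H^b([\X/G],\Omega^a)$ is the cohomology of $E$ in weight $a$ and degree $a+b$.
\end{prop}

\begin{proof}
Put $K'=\bigoplus_{a\ge0}K'(a)$, where
\[K'(a)^n=\{x\in F^aK^n\cap P_{2a-n}:\ \partial x\in P_{2a-n-1}\}.\]
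The map to $K$ is the sum of the inclusions. The map to $E$ sends $x$ to its class in $H^n(\gr^P_{2a-n}K)$. Both are chain maps.

Apply an operation of $\mathcal E$ of degree $-j$ to elements $x_i\in K'(a_i)^{n_i}$. The result $y$ has degree $n=\sum n_i-j$ and lies in $F^a\cap P_{2a-n-j}$, where $a=\sum a_i$. If $j>0$, then $y$ lies in $K'(a)$ and maps to zero in $E$. If $j=0$, then $y\in K'(a)$ by the Leibniz rule, and $y$ maps to the product of the classes. So both maps are maps of $\mathcal E$-algebras.

Filter $K'$ by $P$. Directly from the definition,
\[\gr_k^PK'(a)=\tau^{\le 2a-k}F^a\gr^P_kK.\]
By hypothesis, $\gr_F^a\gr_k^PK$ has cohomology only in degree $2a-k$. So $F^a\gr^P_kK$ has cohomology in degrees $\ge2a-k$, and $\gr_k^PK/F^a$ has cohomology in degrees $\le2a-k-2$. It follows that $\gr_k^PK'(a)$ has a single cohomology group, which maps isomorphically to $H^{2a-k}(\gr_k^PK)$ and to $H^{2a-k}(\gr^a_F\gr_k^PK)$. As $a$ varies, these groups exhaust the cohomology of $\gr_k^PK$.

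Hence $K'\to K$, $K'\to E$ and $K'(a)\to\gr^a_FK$ are quasiisomorphisms on each graded piece of $P$. Since $P$ is exhaustive and bounded below, they are quasiisomorphisms.
\end{proof}

By Lemma \ref{geom}, the proposition applies to $\X_T$. It also applies to $[\X_T/G]$. Indeed, the Hodge cohomology of $BG$ over $\Z$ is $\Z[c]=\Z[c_1,\dots,c_d]$, with $c_j=c_j(V)\in H^j(\Omega^j)$ \cite[\S9]{To}. Choose polynomials in the $x_U$ which form a basis for the Hodge cohomology of $D_J$. They lift to $[D_J/G]$. By the K\"unneth formula they form a basis for the Hodge cohomology of $G^m\times D_J$ over that of $G^m$, for every $m$. Totalizing, we find that they form a basis for the Hodge cohomology of $[D_J/G]$ over $\Z[c]$. In particular,
\begin{equation}\label{free}
E([\X_T/G])\text{ is free over }\Z[c],\qquad E([\X_T/G])\otimes_{\Z[c]}\Z=E(\X_T).
\end{equation}

\subsection{A small model for little disks}

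Let $H(T)$ be the exterior algebra on generators $\omega_{ef}=\omega_{fe}$ of degree $2d-1$, indexed by pairs of incomparable edges, modulo two families of relations. First, $\omega_{e'f}=\omega_{ef}$ when $e'$ lies above $e$. Second, for pairwise incomparable edges,
\begin{equation}\label{arnold}
(\omega_{ef}-\omega_{eg})(\omega_{ef}-\omega_{fg})=0.
\end{equation}
By the computation of Arnold and Cohen \cite{Co}, $H(T)=H^*(\LD_d(T);\Z)$, and the cooperad structure is the evident functoriality in $T$. We write $H(N)$ for the value on the corolla with inputs $N$. Put
\[M(T)=\Z[c]\otimes H(T),\qquad\partial\omega_{ef}=c_d.\]

\begin{prop}\label{small}
There are compatible quasiisomorphisms $M(T)\to E([\X_T/G])$ and $H(T)\to E(\X_T)$ of commutative dg algebras, natural in $T$.
\end{prop}

\begin{proof}
\emph{The map.} For distinct $i,j\in N$ put $h_{ij}=\sum_{U\ni i,j}x_U$ and $\eta_{ij}=\sum_{U\ni i,j}\eta_U$, where the sums omit the sets that cross some $N_e$. Then $h_{ij}$ is the Chern class of the subbundle $\ell_{\{i,j\}}\subset V$, so $c_d(V\otimes\ell_{\{i,j\}}^{-1})=0$. This says that
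\[c_d=h_{ij}\,q(h_{ij}),\qquad\text{where } q(h)=\sum_{m=1}^dc_{d-m}(-h)^{m-1}.\]
Send $\omega_{ef}$ to $\eta_{ij}q(h_{ij})$, for $i\in N_e$ and $j\in N_f$. The sums do not depend on the choice of $i$ and $j$. They are natural in $T$ by \eqref{forget}. The image has square zero and differential $c_d$.

To check \eqref{arnold}, take distinct $i,j,k$, and let $h,\eta$ be the corresponding sums over $U\supseteq\{i,j,k\}$. The element $u_{ij}=\eta_{ij}q(h_{ij})-\eta q(h)$ has square zero. It lies in the ideal generated by the $x_U$ and $\eta_U$ with $U\cap\{i,j,k\}=\{i,j\}$. Two such sets belonging to different pairs cross, so their divisors are disjoint. Hence all products among $u_{ij},u_{ik},u_{jk}$ vanish, which gives \eqref{arnold}.

\emph{Reduction.} Filter by degree in $\Z[c]$. By \eqref{free}, it suffices to treat $H(T)\to E(\X_T)$. By Lemma \ref{tree} and the K\"unneth formula, we may assume that $T$ is a corolla, so that $\X_T=\X_N$.

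Consider the Leray spectral sequence of $\X_N^{top}\to X_N(\C)$ with integer coefficients. By \cite[Lemma 1.5]{KN} its second page is $\bigoplus_JH^*(D_J(\C);\Z)\eta_J$, with differential $\eta_U\mapsto x_U$. By Lemma \ref{geom}, the de Rham and singular cohomology rings of $D_J$ are torsion-free quotients of $\Z[x_U]$. They have the same relations over $\C$, hence over $\Z$. So this page is isomorphic to $E(\X_N)$ as a dg algebra.

\emph{Vanishing.} We claim that the cohomology of $E(\X_N)$ in weight $a$ and pole order $k$ vanishes unless $a=dk$.

Let $Y$ be the projective completion of the line bundle $\ell_N$ on $X_N$. Give it the divisor formed by the preimages of the $D_S$, $S\neq N$, and the sections $0$ and $\infty$. The complement is the space of configurations in $V$ modulo translation. The Gysin algebra of $Y$ surjects onto $E(\X_N)$ by restriction to the zero section. The kernel has a finite filtration whose quotients are the acyclic complexes $H^*(D_J)\eta_\infty\to H^*(D_J)[\infty]$. So we may prove the claim for $Y$.

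Gillet and Soul\'e \cite[Theorem 2 and Proposition 3]{GS} attach to each complex variety $O$ a complex of integral Chow motives, well defined up to homotopy. A closed subvariety and its complement give a distinguished triangle. When $O$ is the complement of a normal-crossings divisor in a smooth projective variety, the complex is that of the closed strata. Apply the functor $H_{2j}(-;\Z)$ to this complex, and let $W_{j,k}(O)$ be the $k$th homology group. By Poincar\'e duality, the group in our claim is $W_{m-a,k}$ of the configuration space, where $m=\dim V_N$.

For a graph $\Gamma$ on $N$, let $O_\Gamma\subset V_N$ be the complement of the diagonals indexed by its edges. We show that $W_{j,k}(O_\Gamma)=0$ unless $j=m-dk$. This is clear if there are no edges. For an edge $e$, the variety $O_{\Gamma/e}$ is closed of codimension $d$ in $O_{\Gamma\setminus e}$, with complement $O_\Gamma$. The exact sequence
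\[W_{j,k}(O_{\Gamma\setminus e})\to W_{j,k}(O_\Gamma)\to W_{j,k-1}(O_{\Gamma/e})\]
completes the induction on the number of edges. The complete graph gives the claim.

\emph{Conclusion.} The third Leray page is supported in bidegrees $((2d-2)k,k)$. There is no room for further differentials or for extensions. So the cohomology of $E(\X_N)$ is the ring $H^*(\X_N^{top};\Z)$, compatibly with forgetting points. For $|N|=2$ we have $E=\Z[h]/h^d\otimes\Lambda(\eta)$ with $\partial\eta=h$, and $\omega=\pm\eta h^{d-1}$ generates the top cohomology. The Arnold--Cohen presentation now shows that $H(N)\to E(\X_N)$ is a quasiisomorphism.
\end{proof}

\section{From little disks to framed little disks}

Let $O$ be an operad with an action of $G(\C)$. There is an isomorphism
\[\Big(O(T)\times\prod_{e}G(\C)\Big)\Big/G(\C)\ \cong\ (O\rtimes G(\C))(T),\]
where $e$ runs over the edges of $T$. At a vertex $v$ with output edge $r$, it sends $((o_v),(g_e))$ to $(g_r^{-1}o_v;\,(g_r^{-1}g_e)_{e\in\mathrm{in}(v)})$. The composition law of a semidirect product shows that this is natural in $T$. The left side is the homotopy fibre product, over $BG(\C)$, of the Borel construction $O(T)_{hG(\C)}$ with one point for each edge.

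Accordingly, put $B=\dR(BG)$, augmented by the base point of $BG$, and define
\begin{equation}\label{framed}
\dR(\FLD_d)(T)=\dR([\X_T/G])\otimes_B\bigotimes_{e}\Z .
\end{equation}
All tensor products here are derived and taken over $B$. Restriction along $\X_T\to[\X_T/G]$ gives a map to $\dR(\LD_d)(T)$.

\begin{proof}[Proof of Theorem \ref{main}, (1) and (2)]
Part (1) follows from \eqref{betti}, Lemma \ref{tree} and the Eilenberg--Moore theorem, since $BG(\C)$ is simply connected and of finite type.

For (2), Propositions \ref{split} and \ref{small} replace $\dR([\X_T/G])$ by $M(T)$, and the augmented algebra $B$ by $\Z[c]$, naturally in $T$. Resolve $\Z$ over $\Z[c]$ by the Koszul algebra. Then \eqref{framed} becomes
\[M^{fr}(T)=M(T)\otimes\Lambda(\theta_{j,e}),\qquad\partial\theta_{j,e}=c_j,\]
with a generator of degree $2j-1$ for each $1\le j\le d$ and each edge $e$. The map to $H(T)$ kills the $c_j$ and the $\theta_{j,e}$.

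Let $H^{fr}(T)\subset M^{fr}(T)$ be the subalgebra generated by all the cycles
\[\theta_{j,e}-\theta_{j,e'}\qquad\text{and}\qquad\omega_{ef}-\theta_{d,e'}.\]
It is a subfunctor with zero differential. Let $r$ be the root. The change of variables
\[\omega_{ef}\mapsto\omega_{ef}-\theta_{d,r},\qquad\theta_{j,e}\mapsto\theta_{j,e}-\theta_{j,r}\quad(e\ne r)\]
preserves the relations, because they involve only differences of the $\omega$'s. It gives an isomorphism of dg algebras
\[M^{fr}(T)\cong H^{fr}(T)\otimes\big(\Z[c]\otimes\Lambda(\theta_{1,r},\dots,\theta_{d,r})\big).\]
The last factor resolves $\Z$. So $H^{fr}\to M^{fr}$ is a quasiisomorphism, and $\dR(\FLD_d)\to\dR(\LD_d)$ is equivalent to $H^{fr}\to H$.

It remains to identify $H^{fr}$ with integral cohomology. Give $\theta_{j,e}$ weight $j$ and $\omega_{ef}$ weight $d$. The comparison \eqref{betti} multiplies $c_j$ by $\tau^j$, where $\tau=\pm2\pi i$. Divide the comparison by $\tau^a$ in weight $a$. Then $\theta_{j,e}-\theta_{j,e'}$ corresponds, up to sign, to the pullback under $g_{e'}^{-1}g_e$ of the suspension of $c_j$. These suspensions generate $H^*(U(d);\Z)$. Similarly $\omega_{ef}$ transgresses to the Euler class $c_d$. So $\omega_{ef}-\theta_{d,r}$ corresponds to the pullback of a generator of $H^{2d-1}(S^{2d-1};\Z)$. Since $\FLD_d(T)\simeq\LD_d(T)\times\prod_{e\ne r}U(d)$, these classes generate its integral cohomology ring.
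\end{proof}

\section{Applications and extensions}

\subsection{Integral splitting for framed little curves}

We prove the last assertion of Theorem \ref{main}. Let $d=1$. Then $\FLC_1$ is the log point, for which the assertion is clear. For $n\ge2$, $\FLC_n$ is $\overline M_{0,n+1}$ with its boundary divisor and the tangent lines $T_0,\dots,T_n$ at the marked points.

Kapranov's blow-up description, valid over $\Z$ \cite[\S6.2]{Ha}, identifies $X_n$ with $\overline M_{0,n+1}$ and $\ell_N$ with $T_0$. Forgetting $T_1,\dots,T_n$ therefore gives a $\Sigma_n$-equivariant map
\begin{equation}\label{flc}
\FLC_n\to\X_n.
\end{equation}
The interior $M_{0,n+1}$ is open in an affine space over $\Z$, so each $T_i$ is the line bundle of a boundary divisor. Hence there are global sections $m_1,\dots,m_n$ of $\M^{gp}$ on $\FLC_n$ with
\[\Omega^1_{\FLC_n}=\Omega^1_{\X_n}\oplus\bigoplus_i\oo\,\dlog m_i,\qquad\FLC_n^{top}\cong\X_n^{top}\times(S^1)^n.\]

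By Propositions \ref{split} and \ref{small}, the Hodge cohomology of $\X_n$ is $H(n)$, whose degree equals its weight. So $H^b(\Omega^a)=0$ over $\Z$ for $b>0$, both on $\X_n$ and on $\FLC_n$. The ring $H^0(\FLC_n,\Omega^*)$ is generated by the $\omega_{ij}$ and the $\dlog m_i$. All these are closed forms $\dlog m$ with $m\in\Gamma(\M^{gp})$. Thus $H^0(\FLC_n,\Omega^*)\to\dR(\FLC_n)$ is a quasiisomorphism.

The comparison \eqref{betti} sends $\dlog m$ to $2\pi i$ times the class of $\arg m:\FLC_n^{top}\to S^1$. These classes generate the integral cohomology. Dividing by $(2\pi i)^a$ in degree $a$ gives the required isomorphism of cooperads, since $\FLC^{top}\simeq\FLD_1$ as non-unital operads \cite{V}. \qed

\subsection{Uniqueness of the integral splitting}

Again let $d=1$. Two formality equivalences differ by an automorphism $\sigma$ of $H\otimes R$, as a dendroidal $E_\infty$-algebra, which induces the identity on cohomology.

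We use Fresse's classification of the rational homotopy automorphisms of the little $2$-disks operad \cite[Part III, Chapter 5]{F}, transported to nerves by \cite{CM}. It says that over $\Q$ such a $\sigma$ is determined up to homotopy by an element $g\in\mathrm{GRT}_1(\Q)$, a grouplike series in $t_{12},t_{23}$. This series is read off as follows.

Let $\epsilon$ denote the augmentations, and choose a homotopy $\gamma:\epsilon\sigma\simeq\epsilon$ in arity two. It makes $\sigma$ compatible with the two augmentations of $H(3)$ that factor through the binary trees $(12)3$ and $1(23)$. So $\sigma$ acts on
\[\mathcal P=\Z\otimes^L_{H(3)}\Z\]
after extension of scalars. The algebra $\mathcal P$ is the bar construction with its shuffle product, and it is concentrated in degree zero. Rationally it is the ring of functions on the space of paths from $(12)3$ to $1(23)$. The series $g$ is the image of the trivial path, that is, the composite of $\sigma$ with the counit of $\mathcal P$.

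Over any $\Q$-algebra, this recipe does not depend on $\gamma$. Indeed, changing $\gamma$ by $e^{bt_{12}}$ changes both ends of the path by the same central element $e^{b(t_{12}+t_{13}+t_{23})}$.

\begin{proof}[Proof of Theorem \ref{unique}]
The homotopy $\gamma$ need not exist over $R$, so we adjoin it. Let $R'$ be the pushout of $\epsilon\sigma$ and $\epsilon:H(2)\otimes R\to R$ in $E_\infty$-algebras over $R$. The algebra $H(2)$ is exterior on one generator of degree one. Its Tor groups are therefore free and lie in total degree zero. By the K\"unneth spectral sequence, $R'$ is an ordinary ring, with an exhaustive filtration that starts at $R$ and has free quotients. In particular $R'\cap\Q=R$ inside $R'\otimes\Q$.

Over $R'$ there is a tautological $\gamma$, so we obtain a ring homomorphism $\mathcal P\to R'$. By independence of $\gamma$, it agrees rationally with $g$. It therefore takes values in $R$.

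Put $\alpha=\omega_{12}-\omega_{13}$ and $\beta=\omega_{23}-\omega_{13}$. Since $\alpha\beta=0$, the ring $\mathcal P$ contains the shuffle algebra on $\alpha,\beta$. The value of $g$ on a word $w$ is the coefficient of the corresponding word in $t_{12},t_{23}$. If $w$ is nonempty, its $p$th shuffle power is divisible by $p!$. Hence $g(w)^p\in pR$ for every prime $p$. So $g(w)$ is divisible by infinitely many non-invertible primes, and is zero. Therefore $g=1$.
\end{proof}

\subsection{Prismatic cohomology}

Let $C=\C_p$, and consider the prism $(\Ainf,(\xi))$ with $\Ainf=W(\oo_C^\flat)$ and $\Ainf/\xi=\oo_C$. We fix embeddings of $\overline\Q$ in $\C$ and in $C$. The following is proved in the Appendix.

\begin{prop}\label{comp}
For each bounded prism $(A,I)$ there is a contravariant functor $\X\mapsto\Delta(\X/A)$ from $\NC$ to $(p,I)$-complete $E_\infty$-algebras over $A$, with a Frobenius $\phi$, which has the following properties.
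\begin{enumerate}
\item The reduction modulo $I$ has a finite multiplicative filtration with graded pieces $R\Gamma(X,\Omega^a_\X)\hot A/I\{-a\}[-a]$. The functor commutes with base change of prisms and takes products to completed tensor products.
\item If $A$ is perfect, then $\Delta(\X/A)\hot_{A,\phi}A/I\simeq\dR(\X)\hot A/I$, and the linearized Frobenius is invertible after inverting $I$.
\item If $A=W(k)$ with $k$ a perfect field and $I=(p)$, then $\phi^*\Delta(\X/A)\simeq\dR(\X)\hot A$. For the log point, Frobenius multiplies $\dlog t$ by $p$.
\item If $X$ is proper, then $\Delta(\X/\Ainf)\otimes W(C^\flat)\simeq C^*(\X^{top};\Z_p)\otimes W(C^\flat)$.
\end{enumerate}
All these equivalences are natural and multiplicative.
\end{prop}

Applying the functor to $\FLC$ and to $T\mapsto\X_T$ defines $\Delta(\FLC/A)$ and $\Delta(\LD_d/A)$. Formula \eqref{framed}, with $\Delta$ in place of $\dR$ and $A$ in place of $\Z$, defines $\Delta(\FLD_d/A)$.

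\begin{proof}[Proof of Theorem \ref{prism}]
The first assertions are contained in Proposition \ref{comp}.

Suppose that $I=(p)$. Base change from $(\Z_p,(p))$ gives $\Delta(\X/A)\simeq\dR(\X)\hot A$, naturally in $\X$. Since $A$ is $p$-torsion free, this passes to the totalizations defining the cochains of $[\X_T/G]$. Formality now follows from Theorem \ref{main}.

For the converses it is enough to show that $I\subset(p,I^2)$. Nakayama's lemma then gives $I\subset(p)$. A distinguished element divisible by $p$ is a unit multiple of $p$ \cite[Lemma 2.24]{BS}, so $I=(p)$. Put $R=A/(p,I^2)$. We must show that $IR=0$.

\emph{Part (1).} The value of $\Delta(\FLD_d/A)$ in arity one is $K=A\otimes_BA$, where now $B$ is the prismatic cohomology of $BG$. By \cite[\S9.3]{BL}, $H^*(B)$ is the symmetric algebra on the invertible modules $A\{-j\}$, placed in degrees $2j$ for $1\le j\le d$. The image of Frobenius on $H^2(B)=A\{-1\}$ generates $IH^2(B)$. So $H^*(K)$ is an exterior algebra, projective over $A$, and suspension identifies $H^2(B)$ with $H^1(K)$.

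The algebra $B\otimes R$ is represented by a cosimplicial commutative $\F_p$-algebra, namely the \v Cech--Alexander complex of $G^\bullet$ tensored with $R$. (This base change commutes with totalization, by the Hodge--Tate comparison.) On such an algebra the Steenrod operation $P^0$ is induced by Frobenius, and in general $P^0$ commutes with suspension \cite{Ma}. So the image of $P^0$ on $H^1(K\otimes R)$ generates $IH^1(K\otimes R)$. But $P^0$ vanishes on $H^1$ of a strictly commutative dg algebra. Hence formality of $K$ forces $IR=0$.

\emph{Part (2).} We first compute over $\Ainf$, with $d=1$. The scheme $\X_2$ is the log point. Choose a generator $\omega$ of its first cohomology, and write $\phi(\omega)=f\omega$. By Proposition \ref{comp}(2), $f$ is a unit times a power of the prime element $\xi$. By (3) the exponent is one.

Pull $\omega$ back to classes $\omega_{ij}$ on $\X_p$. By Proposition \ref{comp}(1), a monomial basis of $H(p)$ gives a basis of the cohomology of $\Delta(\X_p/\Ainf)$. The relations among the $\omega_{ij}$ can be checked over $W(C^\flat)$, by (4). So this cohomology is $\Ainf\otimes H(p)$, equivariantly for the cyclic group $C_p$. Frobenius multiplies the monomials of degree $a$ by $f^a$.

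Consider the homotopy fixed point spectral sequence of $\Delta(\X_p/\Ainf)/p$,
\[E_2^{i,a}=H^i(C_p;H(p)^a/p)\otimes_{\F_p}\oo_C^\flat .\]
The group $H(p)^a$ is a direct sum indexed by the partitions of $\{1,\dots,p\}$ into $p-a$ blocks. For $0<a<p-1$ these partitions are permuted freely. So for $i>0$ only the rows $a=0$ and $a=p-1$ are nonzero.

After inverting $\xi$, the spectral sequence computes the cohomology of the quotient of the configuration space by the free action of $C_p$. This vanishes in high degrees. So for large $i$ there is a class $y\in H^i(C_p;H(p)^{p-1}/p)$ with $d_py=xu$, where $u$ generates $H^{i+p}(C_p;\F_p)$ and $0\ne x\in\oo_C^\flat$. Applying Frobenius gives $f^{p-1}x=x^p$. Thus $x$ is a unit multiple of $\xi$, and
\begin{equation}\label{dies}
\xi u\text{ maps to zero in }H^{i+p}\big((\Delta(\X_p/\Ainf)/p)^{hC_p}\big).
\end{equation}

Now suppose that $\Delta(\FLC/A)$ or $\Delta(\LD_1/A)$ is a formal cooperad. In arity $p$, projection to $H^0$ gives a $C_p$-equivariant retraction of the unit. Using \eqref{flc} in the first case, we obtain in both cases an equivariant retraction of $A\to\Delta(\X_p/A)$.

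The ring $A/I\hot_{\Z_p}\oo_C$ is a quasisyntomic cover of $A/I$. By \cite[Proposition 7.11 and Lemma 4.8]{BS}, there is therefore a faithfully flat prism $A'$ over $A$ which receives a map of prisms from $\Ainf$. Put $R'=A'/(p,I^2)$. The retraction gives an equivariant map $\Delta(\X_p/\Ainf)/p\to R'$ extending $\oo_C^\flat\to R'$. By \eqref{dies}, $\xi u$ vanishes in $H^{i+p}(C_p;R')=R'u$. Hence $IR'=0$, and $IR=0$ by faithful flatness.
\end{proof}

\section{Appendix}

We prove Proposition \ref{comp}. Besides standard \'etale comparison theorems, we use only the non-logarithmic theory of Bhatt and Scholze. For a smooth formal scheme over a bounded prism, \cite[Theorem 1.8]{BS} provides the crystalline, Hodge--Tate and de Rham comparisons, base change, and the invertibility of Frobenius away from $I$. Over a perfect prism it also identifies the \'etale $\Z/p^j$-cochains of the generic fibre with the Frobenius fixed points of $R\Gamma_\Delta/p^j[1/I]$.

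\subsection{The construction}

Let $(\tilde X,Z,\T)$ be the presentation of $\X$ from Section 2.1. For $0\le n\le\infty$, let $Z^{[n]}$ and $\T^{[n]}$ be obtained by adjoining $p^n$th roots of the coordinates. Put $\tilde X^{[n]}=\tilde X\times_ZZ^{[n]}$. The bar constructions for the action of $\T^{[n]}$ give a smooth map of simplicial schemes $\tilde X^{[n]}_\bullet\to Z^{[n]}_\bullet$.

Let $A_m^{[n]}$ be the $(p,I)$-completion of $A\otimes\oo(Z_m^{[n]})$, with the Frobenius lift that raises monomials to the $p$th power. It is a bounded prism. The simplicial maps, and the maps induced by morphisms in $\NC$, send each monomial to a monomial or to zero. They are therefore maps of prisms. Define
\[\Delta_m^{[n]}=R\Gamma_\Delta\big(\tilde X_m^{[n]}/A_m^{[n]}\big),\qquad\Delta^{[n]}=\Tot\Delta_\bullet^{[n]},\qquad\Delta(\X/A)=\Delta^{[0]},\]
where the schemes are base changed to $A/I$ and $p$-completed.

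\subsection{Hodge--Tate, de Rham and crystalline comparisons}

The Hodge--Tate comparison filters $\Delta^{[n]}/I$ in finitely many steps. Up to twist, shift and completed base change, the $a$th graded piece is the cobar complex of $\T^{[n]}$ acting on
\[R\Gamma(\tilde X,\Omega^a_{\tilde X/Z})\otimes_{\oo(Z)}\oo(Z^{[n]}).\]
Since $\T^{[n]}$ is diagonalizable, this computes the part of weight zero. Now $\oo(Z^{[n]})$ has a basis over $\oo(Z)$ of monomials with exponents in $[0,1)$, and only the monomial $1$ has integral weight. By \eqref{pres}, the part of weight zero is therefore $R\Gamma(X,\Omega^a_\X)$, for every $n$.

This gives the filtration in (1). Base change and the product formula can be checked on its graded pieces. The computation also shows that
\begin{equation}\label{roots}
\Delta^{[0]}\to\Delta^{[n]}\text{ is an equivalence for }0\le n\le\infty.
\end{equation}

Let $A$ be perfect. The Frobenius of $A_m^{[0]}$ is the inclusion into $A_m^{[1]}$, followed by a $\phi_A$-semilinear isomorphism back to $A_m^{[0]}$. So the Frobenius twist of $\Delta_m^{[0]}$ over $A^{[0]}_m$ is $\phi_A^*\Delta_m^{[1]}$. By \eqref{roots}, these twists totalize to $\phi_A^*\Delta(\X/A)$.

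Now totalize the de Rham and crystalline comparisons of \cite{BS}. The relative de Rham complexes of $\tilde X_\bullet\to Z_\bullet$ totalize to $\dR(\X)$, by \eqref{pres}. Inverting $I$ commutes with totalization of coconnective complexes. This gives (2) and (3). For the log point we have $\tilde X=\mathbb G_m$, and crystalline Frobenius is computed by the $p$th power map, which multiplies $\dlog t$ by $p$.

\subsection{The Betti comparison}

Let $A=\Ainf$ and $\Lambda=\Z/p^j$, and assume that $X$ is proper. Write $\mathcal R_n$ for the stack $[\tilde X^{[n]}/\T^{[n]}]$, and a subscript $\eta$ for the adic generic fibre over $C$. The prisms $A_m^{[\infty]}$ are perfect. By \eqref{roots}, the \'etale comparison of \cite{BS}, and continuity of \'etale cohomology,
\[\big(\Delta(\X/A)/p^j[1/\xi]\big)^{\phi=1}\simeq\varinjlim_n\Tot R\Gamma_{\text{\'et}}\big((\tilde X_\bullet^{[n]})_\eta,\Lambda\big).\]

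Over an open subset of $X$ where the torsor is trivial, $\mathcal R_n$ is the quotient of a finite $X$-scheme by $\mu_{p^n}^s$. Write $\pi$ for the finite map. In the algebraic, adic and complex analytic settings alike, the direct image of $\Lambda$ on $X$ is locally $R\Gamma(\mu_{p^n}^s,\pi_*\Lambda)$. It is thus compatible with both analytifications. Since $X$ is proper, the comparison theorems of Huber \cite[\S3.7]{Hu} and Artin identify the right side above with $\varinjlim_nC^*(\mathcal R_n(\C);\Lambda)$.

By \eqref{pres}, taking nonnegative real roots defines natural maps $\X^{top}\to\mathcal R_n(\C)$ over $X(\C)$; compare \cite{CSST}. On fibres these are the maps $(S^1)^k\to B\mu_{p^n}^k$ classifying the $p^n$th power coverings. In the colimit over $n$ they induce isomorphisms on cohomology with coefficients in $\Lambda$. We obtain a natural multiplicative equivalence
\[C^*(\X^{top};\Lambda)\simeq\big(\Delta(\X/A)/p^j[1/\xi]\big)^{\phi=1}.\]

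By (1) and (2), the complex $\Delta(\X/A)/p^j[1/\xi]$ is perfect over $W_j(C^\flat)$ and has invertible Frobenius. As $C^\flat$ is algebraically closed, Lang's theorem shows that it is the base change of its Frobenius fixed points. Passing to the limit over $j$ proves (4). \qed

\end{document}
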